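# Packing arithmetic progressions: a power-saving asymptotic formula and the existence of the second constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let m(n) be the least length of an interval containing pairwise disjoint translates of the progressions {d, 2d, …} ∩ [1,n], for 1 ≤ d ≤ n. We prove that
$$m(n)=\sum_{p\le\sqrt n}(n-p^2)+O(n^{19/14}\log n).$$
Previously only the leading asymptotic was known. For the analogous quantity M(n), in which every progression has n terms, we prove that M(n) log n / n³ converges and that its limit lies between 0.186 and 0.263. The previous bounds were 0.1759… and 0.526.

## 1. Introduction

Throughout, p and q denote primes, log is the natural logarithm, and ‖x‖ is the distance from x to ℤ. Put
$$A_d=\{d,2d,\dots,\lfloor n/d\rfloor d\},\qquad B_d=\{d,2d,\dots,nd\}.$$
A family of sets *packs in length* ℓ if it has pairwise disjoint integer translates inside a set of at most ℓ consecutive integers. Let $m_k(n)$ be the least packing length of $A_1,\dots,A_k$, and put $m(n)=m_n(n)$. Let $M(n)$ be the least packing length of $B_1,\dots,B_n$.

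**Known results.** Alon, Dębski, Grytczuk and Przybyło [1] introduced these quantities and proved
$$\Big(\frac43-o(1)\Big)\frac{n^{3/2}}{\log n}\le m(n)\le\Big(\frac53+o(1)\Big)\frac{n^{3/2}}{\log n},$$
$$\Big(\frac16-o(1)\Big)\frac{n^3}{\log n}\le M(n)\le(0.526+o(1))\frac{n^3}{\log n}.$$
Hou, Liu and Zhao [2] then proved $m(n)\sim\frac43n^{3/2}/\log n$, with no explicit error term. They also raised the lower constant for M(n) to 19/108 = 0.1759…, and left its asymptotic behaviour open. The separate regime of [1], in which the number of terms is fixed, was settled by Mao, Wang, Wei and Yang [3].

**New results.** Put
$$S_k(n)=\sum_{p\le\min(k,\sqrt n)}(n-p^2).$$

**Theorem 1.** *There is an absolute constant C such that, for n ≥ 2 and 1 ≤ k ≤ n,*
$$S_k(n)-\frac{Cn}{\log n}\le m_k(n)\le S_k(n)+Cn^{19/14}\log n .$$

The upper bound is the new part; the lower bound is essentially in [1, 2]. The theorem determines every term of the asymptotic expansion of m(n).

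**Corollary.** *For every fixed J ≥ 1,*
$$m(n)=n^{3/2}\sum_{j=1}^{J}\frac{2^j(j-1)!\,(1-3^{-j})}{(\log n)^j}+O_J\Big(\frac{n^{3/2}}{(\log n)^{J+1}}\Big).$$
*The first three coefficients are 4/3, 32/9 and 416/27.*

**Theorem 2.** *The limit $c=\lim_{n\to\infty}M(n)\log n/n^3$ exists, and*
$$0.186<c\le\frac{2617}{16384}\,\zeta(2)<0.263 .$$

We do not determine c exactly, and we do not claim that the exponent 19/14 is optimal.

The main difficulty in Theorem 1 comes from primes close to √n. In a nearly optimal packing, the interval hosting $A_p$ meets roughly $n/(n-p^2)$ others, and this number is unbounded. The construction in [2] selects residue classes for boundedly many primes at a time. We instead use the class 0 mod p for every such prime. One condition per prime then implies all the pairwise conditions (Lemma 3), which lets us build chains of polynomial length.

## 2. Two preliminary lemmas

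Both lemmas adapt arguments from [1]. From now on n is large.

**Lemma 1.** *Consider two disjoint progressions with differences d and e, whose elements are congruent modulo gcd(d,e). Let I and J be closed intervals inside their respective convex hulls, each of length at least de. Remove d²/2 from each end of I and e²/2 from each end of J. The remaining open intervals, called the cores, are disjoint.*

*Proof.* Suppose the cores meet. Then the distance δ between the centres of I and J is less than $(|I|+|J|-d^2-e^2)/2$. Hence
$$|I\cap J|=\min\{|I|,\ |J|,\ (|I|+|J|)/2-\delta\}\ge de.$$
By the Chinese remainder theorem, I ∩ J contains an element of both progressions, a contradiction. ∎

A *group* is a set of at most e multiples of some positive integer e. We may give the members of a group distinct residues modulo e. Thus, for a group of differences d ≤ n, the sets $A_d$ pack in length n and the sets $B_d$ pack in length n².

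**Lemma 2.** *The positive integers d ≤ x with no prime factor above $x^{2/3}$ can be partitioned into $O(x^{2/3})$ groups. For each prime $p>x^{2/3}$, the multiples of p up to x form one group.*

*Proof.* The second statement is clear. For the first, use singletons for $d<x^{1/3}$.

Every other d has a divisor $e\in[x^{1/3},x^{2/3}]$. Indeed, either some prime factor lies in this range, or we can multiply prime factors until the product first reaches $x^{1/3}$. Assign d to such an e. The integers assigned to e form at most $x/e^2+1$ groups. Summing over e proves the lemma. ∎

## 3. Primes close to √n

Put $H=n^{3/14}$. Let P be a real number with $\sqrt{n/2}\le P\le\sqrt n$, and put
$$\Delta=n/P^2-1\in[0,1].$$
In the next two lemmas, 𝒮 is an arbitrary set of primes in $[P,P+H)$, and $u_p=p-P$.

**Lemma 3.** *Let α ≥ 0, Z ≥ 1 and ε > 0 satisfy $\alpha H^2/P\le\varepsilon$ and $ZH/P\le\varepsilon$. Suppose that γ ∈ ℝ and numbers $y_p\in[0,Z]$, for p ∈ 𝒮, satisfy*
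$$\|\alpha u_p+\gamma-y_p\|\le\varepsilon,\qquad |y_p-y_q|\ge\Delta/2+15\varepsilon\quad(p\ne q).$$
*Then the sets $A_p$, p ∈ 𝒮, pack in length $n+1+2P^2\max_p y_p$.*

*Proof.* Choose $\mu\in[\alpha P,\alpha P+1)$ with $\mu+2\gamma\equiv\frac12\pmod 1$. Define
$$c_p=P^2(\mu+2y_p),\qquad J_p=[c_p-n/2,\ c_p+n/2).$$
Place $A_p$ on multiples of p inside $J_p$. It suffices to show that $J_p\cap J_q$ contains no multiple of pq when p ≠ q.

Put h = H/P ≤ 1. For a, b ∈ [0,h] we have
$$\Big|\frac1{(1+a)(1+b)}-1\Big|\le2h,\qquad \Big|\frac1{(1+a)(1+b)}-(1-a-b)\Big|\le3h^2 .$$
Taking $a=u_p/P$ and $b=u_q/P$ gives
$$\frac{c_p+c_q}{2pq}=(\mu+y_p+y_q)\frac{P^2}{pq}=\mu+(y_p-\alpha u_p)+(y_q-\alpha u_q)+E,$$
where
$$|E|\le3\mu h^2+4Zh+2h\le3\alpha H^2/P+9Zh\le12\varepsilon .$$
So $(c_p+c_q)/(2pq)$ is within 14ε of 1/2 modulo 1. Consequently the point $(c_p+c_q)/2$ is at distance at least $(\frac12-14\varepsilon)P^2$ from every multiple of pq.

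If $J_p\cap J_q$ is nonempty, this point is its midpoint, and its half-length is
$$n/2-P^2|y_p-y_q|\le(\tfrac12-15\varepsilon)P^2 .$$
Hence it contains no multiple of pq. ∎

We find α and γ by a second-moment argument for random dilations, in the spirit of Alon and Peres [4].

**Lemma 4.** *Let Q ≥ 8 be an integer, let $\varepsilon=Q^{-2}$, and suppose $|\mathcal S|\ge4Q^3$. Fix at most Q closed arcs of radius ε in ℝ/ℤ. There are $\alpha\in[0,\varepsilon P/H^2]$ and γ such that each arc contains $\alpha u_p+\gamma$ for at least Q primes p ∈ 𝒮.*

*Proof.* Put N = |𝒮| and $\alpha_0=\varepsilon P/H^2$. Choose $\alpha\in[0,\alpha_0]$ and γ ∈ [0,1] uniformly and independently. Let Y count the primes landing in one given arc, so that 𝔼Y = 2εN.

Given α, two primes at distance d both land in the arc with probability $\max(2\varepsilon-\|\alpha d\|,0)$. As a function of αd, this has period 1 and integral 4ε² over a period. Its mean over α is therefore at most $4\varepsilon^2(1+1/(\alpha_0d))$. It follows that
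$$\operatorname{Var}Y\le2\varepsilon N+\frac{8\varepsilon^2N(1+\log N)}{\alpha_0}\le3\varepsilon N,$$
because $P/H^2\ge n^{1/14}/\sqrt2$.

Since εN ≥ 4Q, Chebyshev's inequality gives
$$\mathbb P(Y<\varepsilon N)\le\frac3{\varepsilon N}\le\frac3{4Q}.$$
A union bound over the arcs completes the proof. ∎

**Proposition 5.** *For any set 𝒯 of primes in $(\sqrt{n/2},\sqrt n]$, the sets $A_p$, p ∈ 𝒯, pack in length*
$$\sum_{p\in\mathcal T}(n-p^2)+O(n^{19/14}\log n).$$

*Proof.* Split 𝒯 among the $O(n^{2/7})$ blocks $[P,P+H)$, where $P=\sqrt{n/2}+\nu H\le\sqrt n$ and ν = 0, 1, ….

*Step 1: one chain.* Let 𝒮 be a set of primes in one block, with $|\mathcal S|\ge4Q^3$ and Q ≥ 8. Since |𝒮| ≤ 2H, we have
$$Q\le n^{1/14},\qquad Q^4H\le2^{-4/3}\sqrt n\le P. \tag{1}$$
Put $\varepsilon=Q^{-2}$ and $\xi=\Delta/2+15\varepsilon\in(0,1)$. Let ρ = a/b, in lowest terms, be the least fraction with ρ ≥ ξ and b ≤ Q. Write $g_Q(P)=\rho-\xi$.

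Set $r=\lfloor Q/b\rfloor$ and $L=rbQ$, so that $Q^2/2\le L\le Q^2$. Consider the L numbers
$$(jbQ+i)\rho+\frac j{rb}\qquad(0\le j<r,\ \ 0\le i<bQ). \tag{2}$$
Any two differ by at least ρ, and all are at most $(L-1)\rho+1\le Q^2$. Modulo 1, they take each multiple of 1/(rb) exactly Q times.

The rb ≤ Q arcs of radius ε around these multiples are disjoint. By Lemma 4, we can assign the numbers (2) to L distinct primes of 𝒮, as their values $y_p$, so that $\|\alpha u_p+\gamma-y_p\|\le\varepsilon$. Call this set of primes a *chain* 𝒞.

By (1), Lemma 3 applies with Z = Q². So 𝒞 packs in length
$$n+1+2P^2(L\rho+1)=L(n-P^2)+O\big(n+nQ^2g_Q(P)\big).$$
Moreover $\sum_{p\in\mathcal C}(p^2-P^2)\le3LHP=O(n)$, again by (1). Thus 𝒞 packs in length
$$\sum_{p\in\mathcal C}(n-p^2)+O\big(n+nQ^2g_Q(P)\big). \tag{3}$$

*Step 2: one block.* Remove chains repeatedly. Each time, let Q be the largest power of two such that at least 4Q³ primes remain. Stop when fewer than 4·8³ primes remain, and give each of these its own interval of length n.

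A given Q is used only while fewer than 32Q³ primes remain, so it is used at most 64Q times. By (3), the total excess of the block over $\sum(n-p^2)$ is
$$O\Big(n+n\sum_Q\big(Q+Q^3g_Q(P)\big)\Big), \tag{4}$$
where Q runs over the powers of two in $[8,n^{1/14}]$.

*Step 3: all blocks.* Fix Q. Consecutive Farey fractions of order Q, with denominators b and b′, satisfy b + b′ > Q and are at distance ℓ = 1/(bb′). Hence
$$Q^{-2}\le\ell\le\frac2{Q\min(b,b')}.$$
There are O(b) fractions in [0,1] with denominator b. Summing over the Farey intervals therefore gives $\sum\ell^2=O(Q^{-2}\log Q)$.

The values of ξ for different blocks differ by at least $H/\sqrt n=n^{-2/7}$, and $n^{-2/7}\le Q^{-2}$. So a Farey interval of length ℓ contains $O(\ell n^{2/7})$ of them. Hence
$$\sum_Pg_Q(P)=O(n^{2/7}Q^{-2}\log Q).$$
The sum of (4) over all blocks is thus
$$O\Big(n^{9/7}\sum_QQ\log Q\Big)=O(n^{19/14}\log n).$$
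Concatenating the packings proves the proposition. ∎

## 4. Proof of Theorem 1

**Lower bound.** For p ≤ √n, the convex hull of a translate of $A_p$ contains an interval of length n − 2√n. Apply Lemma 1 to these intervals, for the primes p ≤ k with p² < n − 2√n. Their cores are pairwise disjoint, so
$$m_k(n)\ge S_k(n)-2\sqrt n\,\pi(\sqrt n).$$

**Upper bound.** Put $s=\lceil\sqrt n(\log n)^3\rceil$. We pack the differences d ≤ min(k,s) in four consecutive intervals, (a)–(d), and then insert the remaining differences. Steps (c) and (e) follow [1].

**(a) Differences with no prime factor above $s^{2/3}$.** By Lemma 2, these need length $O(ns^{2/3})=O(n^{4/3}\log^2n)$.

**(b) Differences ap ≤ s with $s^{2/3}<p\le\min(k,\sqrt{n/2})$.** Let $p_1<\dots<p_t$ be these primes, if there are any. Let $p_0$ and $p_{t+1}$ be the neighbouring primes, and put $g_i=p_{i+1}-p_i$.

We will choose integer intervals $J_i=(e_i-n,e_i]$ and integers $r_i$. We place $A_{ap_i}$ in $J_i$, inside the class
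$$r_i+a\,g_{i-1}g_i\pmod{p_i}.$$
For fixed i these classes are distinct, because $a<p_i$ and, by Bertrand's postulate, $g_{i-1},g_i<p_i$.

Choose $e_1$ and $r_1$ arbitrarily. Given $e_i$ and $r_i$ with i < t, put $E_i=2s(g_{i-1}+g_{i+1})$, and choose
$$r_{i+1}\equiv r_i\pmod{p_i},\qquad e_i+E_i<r_{i+1}\le e_i+E_i+p_i.$$
We have $p_{i+1}\equiv g_i\pmod{p_i}$ and $-p_i\equiv g_i\pmod{p_{i+1}}$. So a common element of the copies of $A_{ap_i}$ and $A_{bp_{i+1}}$ must be congruent to
$$r_{i+1}+a\,g_{i-1}p_{i+1}-b\,g_{i+1}p_i\pmod{p_ip_{i+1}}.$$
It therefore lies within $E_i$ of $r_{i+1}+p_ip_{i+1}\mathbb Z$. No such integer lies in $(e_i-w_i,e_i]$, where
$$w_i=\max(0,\ p_ip_{i+1}-2E_i-p_i).$$
Set $e_{i+1}=e_i+n-w_i$. Then there is no collision in $J_i\cap J_{i+1}$. Since every $w_i\le n/2$, nonconsecutive intervals are disjoint.

Finally $\sum E_i=O(s\sqrt n)$, so the total length is
$$tn-\sum_{i<t}w_i\le\sum_{i\le t}(n-p_i^2)+O(n\log^3n).$$

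**(c) Differences ap ≤ s with $p>\sqrt{n/2}$, and either a ≥ 2 or p > √n.** Fix a. Any two of the relevant primes satisfy apq > n, so the untranslated sets $A_{ap}$ are pairwise disjoint. There are $O(\log^3n)$ values of a, so length $O(n\log^3n)$ suffices.

**(d) Prime differences with $\sqrt{n/2}<p\le\min(k,\sqrt n)$.** Apply Proposition 5.

Together, (a)–(d) fit in an interval of length $S_k(n)+O(n^{19/14}\log n)$. We may take this length to be at least $S_k(n)$.

**(e) Differences s < d ≤ k.** If there are any, then k > √n, and our interval has length $\gg n^{3/2}/\log n$. Insert these progressions one at a time.

At most n(1 + log n) points are ever occupied, and $|A_d|\le n/s$. So only $O(n^{3/2}/\log^2n)$ translates of $A_d$ meet an occupied point. Some translate inside the interval is therefore free. ∎

*Proof of the Corollary.* The prime number theorem with its classical error term gives, for some c₀ > 0,
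$$S_n(n)=\int_2^{\sqrt n}\frac{n-t^2}{\log t}\,dt+O\big(n^{3/2}e^{-c_0\sqrt{\log n}}\big).$$
Substitute $t=\sqrt n\,e^{-v}$ and expand $1/(\frac12\log n-v)$ to J terms. The coefficients follow from
$$\int_0^\infty v^{j-1}(e^{-v}-e^{-3v})\,dv=(j-1)!\,(1-3^{-j}).\qquad∎$$

## 5. A transfer lemma for M(n)

We describe packings by finite real configurations that can be reproduced at every large scale. Fix an integer R ≥ 2 and put Λ = R!.

**Patterns.** A *pattern* consists of the following data.

- Finitely many *sites* i, each with a number $t_i\in[1/R,1]$ and a unit $u_i$ modulo Λ.
- A set of *jobs* (i,a), where a is a positive integer with $at_i\le1$. In particular a ≤ R.
- For each job, a closed real interval $J_{ia}$ of length $at_i$, a residue $r_{ia}$ modulo a, and real *phases* $y_{iaj}$, one for each site j ≠ i.

The *span* is the length of the convex hull of all the intervals.

Jobs (i,a) and (j,b) with i ≠ j are in *conflict* if their intervals meet and $r_{ia}\equiv r_{jb}\pmod{\gcd(a,b)}$. In that case put L = lcm(a,b), and define κ modulo L by
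$$\kappa u_iu_j\equiv r_{ia}\pmod a,\qquad\kappa u_iu_j\equiv r_{jb}\pmod b.$$
The *collision set* of the conflict is
$$t_it_j\,(\kappa+y_{iaj}+y_{jbi}+L\mathbb Z). \tag{5}$$
The pattern is *valid* if every collision set misses the corresponding intersection $J_{ia}\cap J_{jb}$.

**Arithmetic meaning.** Take distinct primes $p_i>R$ with $p_i\equiv u_i\pmod\Lambda$, and integers $v_{ia}$. Associate with (i,a) the class modulo $ap_i$ that is $r_{ia}$ modulo a and $\Lambda v_{ia}$ modulo $p_i$. Every class modulo $ap_i$ arises in this way. Put
$$y_{iaj}=\Lambda v_{ia}\,\overline{p_j}/p_i, \tag{6}$$
where $\overline{p_j}$ is an inverse of $p_j$ modulo $p_i$. The classes of two conflicting jobs then intersect exactly in
$$p_ip_j\,(\kappa+y_{iaj}+y_{jbi}+L\mathbb Z). \tag{7}$$
This is checked by reducing (7) modulo a, b, $p_i$ and $p_j$.

The non-resonance condition in the next proof is the regularity condition of Hou, Liu and Zhao [2].

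**Lemma 6.** *For every η ∈ (0,1) there is τ ∈ (0, η/(2R)], depending only on R and η, with the following property. Fix a valid pattern with s sites and span ℓ. Let n be sufficiently large, and put N = (1+η)n. Consider the tuples of primes $(p_i)$ with*
$$|p_i/N-t_i|\le\tau,\qquad p_i\equiv u_i\pmod\Lambda.$$
*For all but $O(N^{s-1})$ of them, the sets $B_{ap_i}$, over all jobs (i,a), pack in length ℓN². The implied constant may depend on R, η and the pattern.*

*Proof.* Put θ = η/(8R), and obtain $J'_{ia}$ from $J_{ia}$ by removing θ from each end. Since τ ≤ η/(2R),
$$at_i-\frac{a(t_i+\tau)}{1+\eta}\ge2\theta.$$
So $N^2J'_{ia}$ has length at least $nap_i$, and it contains a translate of $B_{ap_i}$ in any prescribed residue class.

*Adjusting the phases.* Write $t_i'=p_i/N$. Fix two sites i and j, and a connected component of the bipartite graph of conflicts between their jobs. The component has at most 2R jobs, so all its intervals lie within distance 2R of some point z.

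Put $\lambda=t_i't_j'/(t_it_j)$. Add $(1-\lambda)z/(t_i't_j')$ to $y_{iaj}$ for every job (i,a) of the component, and replace $t_it_j$ by $t_i't_j'$ in (5). This applies the map $x\mapsto z+\lambda(x-z)$ to each collision set of the component. Do this once for each unordered pair of sites and each component. No phase is changed twice.

If τ is small in terms of R and η, then $2R|1-1/\lambda|<\theta/2$. A point within θ/2 of $J'_{ia}\cap J'_{jb}$ then has its preimage in $J_{ia}\cap J_{jb}$. By validity, no point of the new collision set is within θ/2 of $J'_{ia}\cap J'_{jb}$.

Since $t_i't_j'\le4$ and L divides Λ, it now suffices to find integers $v_{ia}$ with two properties:

- The phases (6) agree with the adjusted phases modulo Λ, up to an error of θ/20. By (7), this separates conflicting jobs.
- For each i, the $v_{ia}$ are distinct modulo $p_i$. This separates jobs at the same site.

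All other pairs of jobs have disjoint intervals or disjoint residue classes.

*Realising the phases.* The case s = 1 is trivial. Otherwise fix a large constant W. Suppose that the primes are distinct and that, for every i,
$$\sum_{j\ne i}h_j\overline{p_j}\not\equiv0\pmod{p_i}\quad\text{for all integer vectors }h\text{ with }0<\max|h_j|\le W. \tag{8}$$
Consider the points $(v\overline{p_j}/p_i)_{j\ne i}$ of $(\mathbb R/\mathbb Z)^{s-1}$, where v runs modulo $p_i$. By (8), their exponential sums vanish at all these frequencies h. The Erdős–Turán–Koksma inequality [6, Theorem 1.21] shows that their discrepancy is $O_s(1/W)$.

For W and n large, every cube of side θ/(20Λ) therefore contains at least R of the points. This provides the required $v_{ia}$.

Finally we count the excluded tuples. Fix i, h, and an index j with $h_j\ne0$. Once the other primes are given, failure of (8) confines $p_j$ to at most one class modulo $p_i$, which leaves O(R) choices. So $O(N^{s-1})$ tuples violate (8) or contain a repeated prime. ∎

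**Using many copies.** We will fill O(N/log N) copies of finitely many fixed patterns. The primes are drawn at random, without replacement, from pools of size ≫ N/log N, independently for different pools.

A given copy receives an excluded tuple with probability $O((\log N)^s/N)=o(1)$. Hence some outcome has only o(N/log N) excluded copies. We give their jobs separate intervals, at total cost o(n³/log n).

## 6. Proof of Theorem 2

### 6.1. The limit exists

Let $c=\liminf M(n)\log n/n^3$, which is finite by Lemma 2. Fix a large R and a small η, and take τ from Lemma 6.

Partition (1/R,1] into intervals of length at most τ. A *bin* is one such interval X together with a unit class modulo Λ. Its *mass* is |X|/φ(Λ). At scale x, a prime p belongs to the bin containing (p/x, p mod Λ).

By the prime number theorem in arithmetic progressions, we can fix n₀ > R² such that:

- $M(n_0)+n_0\le(c+\eta)n_0^3/\log n_0$;
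- at scale n₀, the number of primes in each bin is within a factor 1 ± η of its mass times $n_0/\log n_0$.

Turn an optimal packing for n₀ into a pattern as follows. The sites are the primes $p\in(n_0/R,n_0]$, with t = p/n₀ and u = p mod Λ. The jobs correspond to the differences ap ≤ n₀. For each job, extend the convex hull of its progression by ap/2 at each end, and divide by n₀². Take the residues from the packing and the phases from (6).

The extended hull contains no further element of the progression's residue class. So the pattern is valid, by (7). Its span is at most $(c+\eta)n_0/\log n_0$.

Now let n → ∞, with N = (1+η)n, and take
$$T=\Big\lfloor(1-2\eta)\frac{N/\log N}{n_0/\log n_0}\Big\rfloor$$
copies of the pattern. Fill each site with a prime from the same bin at scale N. There are enough primes, and only O(ηN/log N) primes of (N/R,N] remain unused.

If p fills site i and ap ≤ n, then
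$$at_i\le\frac{ap}N(1+R\tau)\le1.$$
So (i,a) is a job, and all multiples of p up to n are handled.

The remaining differences are packed by Lemma 2, with one group for each unused prime in $(n^{2/3},n]$. Lemma 6 now gives
$$M(n)\le TN^2(c+\eta)\frac{n_0}{\log n_0}+O\Big(\eta+\frac1R\Big)\frac{n^3}{\log n}\le\Big(c+O\Big(\eta+\frac1R\Big)\Big)\frac{n^3}{\log n}$$
for all large n, with absolute implied constants. Letting η → 0 and R → ∞ shows that the limit exists.

### 6.2. The upper bound

We use the following sufficient condition for validity.

**Forest criterion.** *Suppose that every conflict satisfies $|J_{ia}\cap J_{jb}|<\operatorname{lcm}(a,b)\,t_it_j$, and that the conflicts between any two sites form a forest. Then, for every choice of the units, some phases make the pattern valid.*

Indeed, each overlap is shorter than the period of its collision set. So a suitable value of $y_{iaj}+y_{jbi}$ makes the collision set miss the overlap. On a forest, these sums can be prescribed independently. For such patterns Lemma 6 applies without congruence conditions, since there are only finitely many choices of units.

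**Layers.** Fix a large integer K and a small η. Put R = K² and N = (1+η)n. By Lemma 2, at a cost of O(n³/(K log n)) we may restrict attention to differences ap with p > N/K. Such a difference has *class* a ≤ K and *size* ap/N ∈ (1/K,1]. Packing additional progressions does no harm.

Partition (1/K,1/2] and (1/2,1] into intervals of length at most τ. Fix one such interval X, with right endpoint x.

A *layer of class a* consists of a sites with $t_i=x/a$. Each has the job (i,a). These jobs share one interval of length x and have distinct residues modulo a, so they are not in conflict. The pool of primes with ap/N ∈ X can fill
$$(1+o(1))\,a^{-2}\,|X|\,N/\log N$$
layers. Accordingly, we say that class a has *weight* $a^{-2}$.

Given a tuple of classes, we form a pattern by repeating the tuple ⌈1/η⌉ times and placing the successive layers with centres D apart. Layers of class greater than K are left empty. The span per layer is at most D + O(η).

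We give the tuples weights so that each class a under consideration occurs with total weight $a^{-2}$, counting multiplicity. Taking numbers of copies proportional to these weights uses all but o(N/log N) primes in each pool. The leftover jobs receive separate intervals.

**(i) Sizes x > 1/2, classes a ≢ 2 (mod 4).** The total weight is $F=\frac{13}{16}\zeta(2)$. We use 8-tuples with pairwise coprime entries, of total weight F/8 > 0.167.

The three sets
$$\{4,8,16,\dots\},\qquad\{3,9,27,\dots\},\qquad\{a>1:\gcd(a,6)=1\}$$
have weights 1/12, 1/8 and $\frac23\zeta(2)-1<\frac18$. So tuples of total weight 1/8 can accommodate them in the first, second and third positions respectively, with 1 in every unused position.

The other classes a > 1 have total weight $\frac7{48}\zeta(2)-\frac5{24}<0.032$. For each of them use (a,1,…,1), with weight $a^{-2}$. Give the rest of the weight F/8 to (1,…,1). The entries have total weight F, so class 1 receives weight exactly 1.

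Take
$$D=\max(x-x^2,\ x/8)+\eta.$$
Layers at least 8 places apart have disjoint intervals. Distinct layers that are closer have coprime classes. Their collision period is x², and their overlap is at most x − D < x². Each site has one job, so the forest criterion applies.

**(ii) Sizes x ≤ 1/2, odd classes, together with their doubles.** The total weight is $\frac34\zeta(2)$. Use the tuples (a,1,1,1), with weight $a^{-2}$, for odd a ≥ 3. Add (1,1,1,1) to bring the total to $\frac3{16}\zeta(2)$. This is possible because $\frac34\zeta(2)-1<\frac3{16}\zeta(2)$.

Give each site i of the ν-th layer a second job (i,2a), with a concentric interval of length 2x. Choose its residue to be $r_{ia}$ modulo a and ν modulo 2. There are still no conflicts within a layer. These second jobs cover all required differences of class 2 modulo 4.

Take
$$D=\tfrac32x-2x^2+\eta>x/2.$$
Layers at least 4 places apart have disjoint intervals. Distinct layers that are closer have coprime odd classes a and b. There are three kinds of pairs of jobs between them.

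- **Multipliers a and b.** The overlap is at most x − D < x², and the period is x². There is no conflict if the layers are two places apart, since 2D > x.
- **Multipliers a and 2b, or 2a and b.** The overlap is at most $\frac32x-D<2x^2$, and the period is 2x².
- **Multipliers 2a and 2b.** By parity, there is no conflict unless the layers are two places apart. In that case the overlap is at most 2x − 2D < 4x² − x ≤ 2x², and the period is 2x².

Between any two sites, at most three of the four possible conflicts occur. So they form a forest, and the criterion applies.

**(iii) Sizes x ≤ 1/2, classes divisible by 4.** The total weight is ζ(2)/16. Use each layer as a separate pattern, of span x.

Cases (i)–(iii) cover all required differences. Apply Lemma 6, sum over X, and let η → 0 and K → ∞. This gives
$$\frac c{\zeta(2)}\le\frac{13}{16}\int_{1/2}^1\max\Big(x-x^2,\frac x8\Big)dx+\frac34\int_0^{1/2}\Big(\frac32x-2x^2\Big)dx+\frac1{16}\int_0^{1/2}x\,dx.$$
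The right side equals
$$\frac{13}{16}\cdot\frac{93}{1024}+\frac34\cdot\frac5{48}+\frac1{128}=\frac{2617}{16384}.$$

### 6.3. The lower bound

We extend the parity argument of [2], which uses the differences p and 2p. We need Rogers' theorem [5, Chapter V]: *for finitely many given moduli, the density of a union of residue classes, one for each modulus, is smallest when all the residues are 0.*

Put $f(x)=\max(x-x^2,0)$. Fix an optimal packing of $B_1,\dots,B_n$, and choose z uniformly modulo 420.

For each prime 7 < p ≤ n, consider those a ≤ min(7, n/p) for which the translate of $B_{ap}$ lies in the class z modulo a. The value a = 1 always qualifies. Select one that maximises f(ap/n).

Two selected differences ap and bq have greatest common divisor gcd(a,b), and their progressions agree modulo this number. Apply Lemma 1 to the convex hulls, omitting any whose core is empty. The cores are pairwise disjoint, and the core for difference d has length at least $n^2f(d/n)-n$. Therefore
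$$M(n)\ge n^2\sum_{7<p\le n}\mathbb E\max_a f(ap/n)-O(n^2),$$
where the maximum is over the qualifying a.

For each threshold, the event that the maximum exceeds it is a union of residue classes for z. By Rogers' theorem, the expectation does not increase if we replace the qualifying condition by a | z. The prime number theorem then gives
$$c\ge\mathbb E\int_0^1\max_{a\le7,\ a\mid z}f(at)\,dt.$$

To evaluate this, add the divisors of z in increasing order. The divisor 1 contributes 1/6. If b is the next divisor after a, the maximum changes only for t < 1/(a+b), where it rises from f(at) to f(bt). The integral increases by $(b-a)/(6(a+b)^2)$.

The table gives the number w(a,b) of residues z modulo 420 for which a < b are consecutive divisors.

| | a=1 | a=2 | a=3 | a=4 | a=5 | a=6 |
|---|---|---|---|---|---|---|
| b=2 | 210 | | | | | |
| b=3 | 70 | 70 | | | | |
| b=4 | 0 | 70 | 35 | | | |
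| b=5 | 28 | 14 | 21 | 21 | | |
| b=6 | 0 | 0 | 28 | 28 | 14 | |
| b=7 | 16 | 8 | 8 | 8 | 10 | 10 |

From the table, $\sum w(a,b)(b-a)/(a+b)^2>48.79$. Hence
$$c>\frac16\Big(1+\frac{48.79}{420}\Big)>0.186 .$$
This completes the proof of Theorem 2. ∎
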